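\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PGL}{\mathrm{PGL}_2}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\const}{\mathrm{const}}

\title{R.~Fuchs' problem for contiguity relations\\ and linear equations with solvable monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

In 1911 R.~Fuchs asked whether the linear equation attached to an algebraic solution of a Painlev\'e equation can be freed from the time by a change of the independent variable \cite{F}. Ohyama and Okumura settled this for P1--P5 by listing the pull-backs of confluent hypergeometric equations which are of Painlev\'e type \cite{OO}. Deformations in the time are now well understood. Lisovyy and Tykhyy classified the algebraic solutions of P6 \cite{LT}. Loray, Pereira and Touzet proved that an irregular flat connection of rank two comes from a curve unless it is degenerate \cite{LPT}, and Diarra and Loray deduced the classification for irregular Garnier systems \cite{DL}.

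These results leave one feature of the list in \cite{OO} unexplained. Five of its entries of Painlev\'e type contain a free exponent. Three of the five are the symmetric solutions of Kitaev \cite{Ki} and Kaneko \cite{Ka}, which are in general transcendental in the time. Their interest is that the monodromy is known for every value of the exponent, and Kaneko calls such solutions monodromy solvable. One would like to know whether pull-backs are the only source of such families.

The symmetric solutions are algebraic in another direction. If the monodromy data are algebraic in $e^{2\pi i s}$, where $s$ is an exponent, they are periodic in $s$. The linear equation then has a contiguity relation. In other words it is an algebraic solution of a discrete isomonodromy system, generated by a Schlesinger transformation. This leads to the following question.
\begin{quote}
{\bf Discrete form of R.~Fuchs' problem}\quad
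Suppose that a second order linear equation depends algebraically on $s$, and that a gauge transformation carries it to the same equation with $s+1$ in place of $s$. Does it come from a hypergeometric family by a change of variable which is independent of $s$?
\end{quote}

We prove that the answer is yes for every non-Liouvillian equation with an irregular singular point, unless a gauge transformation removes $s$ altogether (Theorem~\ref{main}). The genus of the base curve, the number of singular points, their Poincar\'e ranks and the degree in $s$ are arbitrary. So among irregular equations of second order, a single contiguity relation characterizes the confluent hypergeometric functions.

We deduce a classification of the irregular families with varying exponents whose monodromy data lie on an algebraic curve (Theorem~\ref{solv}). For P1--P5 these are exactly the five entries mentioned above (Theorem~\ref{pain}). An example of the type of P6 shows that the irregular point cannot be dispensed with.

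Earlier classifications fix the way in which $s$ enters. The factorization method \cite{IH} is the classical instance. G\'omez-Ullate, Grandati and Milson showed that the rational solutions of odd dressing chains, where $s$ is the energy, come from the harmonic oscillator \cite{GGM}. Shift operators of particular Fuchsian equations with an accessory parameter are studied in \cite{HOSY}. Our theorem is a difference--differential counterpart of \cite[Theorem~C]{LPT}, with a different proof. We compute cross-ratios of recessive solutions by the WKB method, as in \cite{GMN}. Since they are periodic in $s$, their limits give exact identities. These identities show that the Stokes data at one point have a cyclic symmetry, and the symmetry produces the change of variable.

Section~\ref{s2} sets up contiguous equations, and Section~\ref{s3} recalls the Whittaker equation. Section~\ref{s4} contains the asymptotic analysis. The classification is proved in Section~\ref{s5} and applied to the Painlev\'e equations in Section~\ref{s6}.

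\section{Remarks on contiguous equations}\label{s2}

\subsection{Equivalence and contiguity}

Let $\mathcal C$ be a compact connected Riemann surface, $F$ its function field and $\delta\neq0$ a derivation of $F$. On $F(s)$ we put $\delta s=0$ and denote the shift $s\mapsto s+1$ by $\sigma$. We study
\begin{equation}\label{E}
\delta^2\psi=P\psi,\qquad P\in F(s).
\end{equation}
A {\it line} is a one-dimensional space of solutions. We identify it with the $\mathbb P^1$-valued solution $v=\delta\psi/\psi$ of $\delta v+v^2=P$. Replacing $\delta$ by $h\delta$ and $\psi$ by $h^{-1/2}\psi$ keeps the form \eqref{E} and changes $P$ into $h^2P$ plus an element of $F$. We make such changes freely, in particular when we take pull-backs.

Two equations are {\it equivalent} if some $B\in\PGL(F(s))$ maps the lines of the first to those of the second. On solutions $B$ acts by $\psi\mapsto(B_{21}\delta\psi+B_{22}\psi)/\sqrt{\det B}$, so that
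\begin{equation}\label{B}
Bv=v+\delta\log(B_{21}v+B_{22})-\tfrac12\delta\log\det B .
\end{equation}
We call \eqref{E} {\it contiguous} if it is equivalent to $\delta^2\psi=(\sigma P)\psi$, and from now on $B$ denotes this equivalence. A line depending on $s$ is {\it $B$-invariant} if $Bv=\sigma v$.

We call \eqref{E} {\it non-Liouvillian} if no line is algebraic over $F(s)$. This means that the differential Galois group is $\mathrm{SL}_2$. Such an equation has no non-trivial self-equivalence over $\overline{F(s)}$, because its fixed points would be algebraic lines. Hence an equivalence over $\overline{F(s)}$ between two such equations is unique, and is defined over $F(s)$.

A number $s$ is {\it generic} if it is transcendental over a countable field of definition of the data. Algebraic statements for generic $s$ are the same as statements over $\overline{\C(s)}$. Until the end of Section~\ref{s5}, equation \eqref{E} is contiguous and non-Liouvillian.

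\subsection{Singular points and monodromy data}

Put $A=F\otimes_\C\C(s)$. It is a localization of $F[s]$, hence a principal ideal domain. Its primes are the curves in $\mathcal C\times\C$ on which neither coordinate is constant.

\begin{lemma}\label{moving}
There is $e\in F[s]$, $e\ne0$, such that $\varphi=\sqrt e\,\psi$ satisfies $e\,\delta^n\varphi=a_n\varphi+b_n\delta\varphi$ with $a_n,b_n\in A$ for all $n$. The equation for $\varphi$ is gauge equivalent to a first order system over $A$. In particular the singular points which move with $s$ are apparent.
\end{lemma}

\begin{proof}
Let $\pi\in F[s]$ be a prime of $A$ along which $P$ has a pole. The primes $\sigma^{-n}\pi$ are distinct, so some $\sigma^nP$ has no pole along $\pi$. An iterate of $B$ then shows that, for some $N\geq0$, all the functions $\pi^{N/2}\psi$ are holomorphic at a general point of $\pi=0$. Let $e$ be the product of these $\pi^N$. If $\psi_1,\psi_2$ have Wronskian $1$, then $a_n,b_n$ are $2\times2$ minors of $(\delta^i\varphi_j)$, so they lie in $A$. The $A$-module generated by the $\delta^n\varphi$ is therefore free of rank two and stable under $\delta$.
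\end{proof}

After passing to a finite cover of $\mathcal C$, we assume that all Poincar\'e ranks are integers. Let $z_0$ be an irregular point of rank $p$, and let $\xi\in F$ have a simple pole at $z_0$. The exponential factors $e^{\pm Q}$, with $Q\in\xi\,\overline{\C(s)}[\xi]$, are preserved by equivalences. So the coefficients of $Q$ are fixed by $\sigma^2$, and are constant. Write $Q=X/2+\cdots$ with $X=\const\cdot\xi^p$, and take
$$L=\log X,\qquad \delta=d/dL .$$
The formal solutions are $\hat\psi_\pm=e^{\pm Q}X^{\pm\kappa-1/2}(1+O(1/\xi))$. An equivalence changes $2p\kappa$ by an integer, so $\kappa\in\Q s+\C$.

We work on the universal cover of a punctured neighbourhood of $z_0$, and call $\arg X=\pi j$ the {\it ray} $j$. Let $\psi_j$ be the solution which is recessive on this ray, asymptotic to $\hat\psi_-$ for even $j$ and to $\hat\psi_+$ for odd $j$. Its line $v_j$ is $B$-invariant, and $v_j\neq v_{j+1}$. The Stokes multipliers $S_j$ are defined by the first of the relations
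\begin{equation}\label{stokes}
\psi_{j+1}=\psi_{j-1}+S_j\psi_j,\qquad
\frac{\psi_{j+1}}{\psi_{j-1}}=\frac{v_j-v_{j-1}}{v_j-v_{j+1}} .
\end{equation}
We shall use the cross-ratios
$$C_j=\frac{(v_{j-1}-v_{j+1})(v_j-v_{j+2})}{(v_{j-1}-v_j)(v_{j+1}-v_{j+2})}=-S_jS_{j+1}.$$
The local monodromy $T$ maps $v_{j+2p}$ to $v_j$. If no $C_j$ vanishes, then
\begin{equation}\label{prod}
\prod_{j=0}^{p-1}C_{2j}/C_{2j+1}=S_0/S_{2p}=e^{-4\pi ip\kappa}.
\end{equation}

Fix a base point and paths to the singular points. Consider the tuple in $\PGL(\C)$ formed by the monodromy along generators of the fundamental group and, for each irregular point and $0\le j<2p$, by the element fixing $v_j$ and $v_{j+1}$ with multiplier $2$ at $v_j$. Its conjugacy class is the {\it monodromy data}. Equations with the same non-apparent singular points and exponential factors are equivalent if and only if they have the same monodromy data \cite{Si}.

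For generic $s$ the tuple has no common fixed line, so {\it its conjugacy class is closed}. Indeed, such a line would be single-valued, and at each irregular point it would equal $v_j$ for all $j$ of one parity. It would thus belong to $F$.

\subsection{Periodic functions}

Let $\mathcal M$ be the field of functions which are meromorphic for large $|s|$ and of finite order at infinity. A meromorphic function algebraic over $\mathcal M$ lies in $\mathcal M$. An element of $\mathcal M$ without poles is $O(\exp|s|^N)$ for some $N$.

\begin{lemma}\label{order}
For fixed $z\ne z_0$ near $z_0$, the value $v_j(z,s)$ and the entries of $\Ad T$ belong to $\mathcal M$.
\end{lemma}

\begin{proof}
For large $N$ and $|\xi|\geq|s|^N$, the ratio $4P/X^2$ is uniformly close to $1$. The Liouville--Green theorem \cite[Chapter~6]{Ol} shows that on this part of the ray $j$ the functions $\psi_j,\delta\psi_j$ are holomorphic in $s$. It also shows that they differ by bounded factors from $P^{\mp1/4}\exp(-\int\sqrt P\,dL)$, where the Laurent series is integrated term by term. Transport them to $z$ by the system of Lemma~\ref{moving}. By Gronwall's inequality we get a non-zero vector which is holomorphic in $s$ and $O(\exp|s|^{N'})$. The same inequality applies to $T$.
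\end{proof}

A $\PGL$-invariant rational function of $B$-invariant lines is independent of $z$ and has period $1$ in $s$. Examples are $C_j$ and, by \eqref{stokes}, $S_{j+2}/S_j$. We say {\it near the positive axis} for ``for large $s$ in some sector around the positive real axis''. If a periodic element of $\mathcal M$ has no zeros or poles near the positive axis, or near the negative axis, then it has none at all. It is then of the form $ce^{2\pi ils}$, and we call it a {\it unit}. A unit which tends to $1$ along a ray is identically $1$.

\subsection{Formal solutions at $s=\infty$}

Let $z_0$ be any point, let $\xi\in F$ have a simple pole there, and take $\delta=\xi\,d/d\xi$. For rational $\alpha>0$ the substitution $\xi=\zeta s^\alpha$ expands $F(s)$ in Puiseux series in $1/s$ over $\C(\zeta)$. For $\alpha=0$ we use the expansion over $F$. Write
$$P=R\,s^{d}+\text{terms of lower degree},\qquad d=d(\alpha).$$
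We call $Rs^d$, written in $s$ and $\xi$, the {\it $\alpha$-leading term}. Adjoin $\sqrt R$ to the field of coefficients, and let $K$ be the resulting field of Puiseux series. On $K$ the derivation $\delta$ acts on the coefficients. Also $\sigma=\exp\partial_s$, where $\partial_s$ is taken at fixed $\xi$ and lowers the degree by at least one.

\begin{lemma}\label{formal}
Let $d>0$. There are exactly two lines $v_\pm=\pm\sqrt R\,s^{d/2}+\cdots$ in $K$, and they are $B$-invariant. In the coordinate $\tau=(v-v_+)/(v-v_-)$ the map $B$ is $\tau\mapsto\tau/w$, where
\begin{equation}\label{w}
(\sigma-1)(v_+-v_-)=\delta\log w .
\end{equation}
If $\partial_s(\sqrt R\,s^{d/2})\neq0$, then $d\leq2$. If moreover $d<2$, the coefficient of $\partial_s(\sqrt R\,s^{d/2})$ is of the form $\delta h$ with $h$ in the field of coefficients.
\end{lemma}

\begin{proof}
Since $\delta$ does not raise degrees, the Riccati equation determines $v_\pm$ term by term. By \eqref{B}, $Bv_\pm-v_\pm$ has degree at most $0$, so $Bv_\pm=\sigma v_\pm$. Put $w=(B_{21}v_++B_{22})/(B_{21}v_-+B_{22})$. Then $B$ is $\tau\mapsto\tau/w$, and \eqref{B} gives \eqref{w}. Finally $\delta\log w$ has degree at most $0$, and its coefficients of negative degree are of the form $\delta h$.
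\end{proof}

Take $\alpha=0$, and pass to a cover of $\mathcal C$ on which $\sqrt R$ is rational. If $d=2$, then $w=x\,s^{-\mu}(1+O(1/s))$ is a Laurent series in $1/s$, and $\delta\log x=2\sqrt R$. Exchanging $v_\pm$ we may assume $\mu\geq0$. If $d=1$, the substitution $\sqrt s\mapsto-\sqrt s$ exchanges $v_\pm$ and inverts $w$. Hence $w=\pm\exp(c\,s^{-1/2}+O(s^{-3/2}))$ with $\delta c=\sqrt R$. The functions $x,c\in F$ are not constant. There are thus four types, which do not depend on the choice of $\delta$.
\begin{center}
\begin{tabular}{r|l}
type 0 & $d\leq0$\\ \hline
type F & $d=2$, $\mu=0$\\ \hline
type I & $d=2$, $\mu>0$\\ \hline
type II & $d=1$
\end{tabular}
\end{center}

Let $M=\mathfrak{sl}_2(F(s))$, with the adjoint connection of \eqref{E} and the commuting action $Z\mapsto B^{-1}(\sigma Z)B$ of $\sigma$.

\begin{lemma}\label{irr}
In the types F, I and II, the difference module $M$ is irreducible over $\overline F(s)$.
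\end{lemma}

\begin{proof}
Formally $M$ is the sum of three modules of rank one with multipliers $w,1,w^{-1}$. They are pairwise non-isomorphic, because $\sigma h/h=1+O(1/s)$ for every Puiseux series $h\neq0$. A proper non-zero submodule, or its orthogonal complement, would be one of the three. Then $v_+$ or $v_-$ would be algebraic over $F(s)$.
\end{proof}

\section{Confluent hypergeometric equations}\label{s3}

With $\delta=X\,d/dX$, the Whittaker equation and its degeneration are
$$W_{k,m}:\ \delta^2\psi=\Bigl(\frac{X^2}4-kX+m^2\Bigr)\psi,\qquad
DW_m:\ \delta^2\psi=(X+m^2)\psi .$$
The function $\sqrt X\,\psi$ satisfies the equations with the same names in \cite{OO}. The pull-back of $DW_m$ by $X^2/16$ is $W_{0,2m}$.

For $W_{k,m}$ we have $p=1$ and $\kappa=-k$. Put $\lambda=-e^{2\pi ik}$. Then $T\psi_{j+2}=\lambda\psi_j$ for even $j$, and $T\psi_{j+2}=\lambda^{-1}\psi_j$ for odd $j$. Computing the trace of $T^{-1}$ in the basis $\psi_{-1},\psi_0$ gives $2\cos2\pi m=\lambda+\lambda^{-1}(1-C_0)$. With \eqref{prod} we obtain $C_{j+2}=C_j$ and
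\begin{equation}\label{CW}
C_0=(1+e^{2\pi i(k+m)})(1+e^{2\pi i(k-m)}),\qquad C_1=e^{-4\pi ik}C_0 .
\end{equation}
Every pair of non-zero numbers $(C_0,C_1)$ occurs.

Suppose $C_0\neq0$. Then $C_0,C_1$ determine the monodromy data, so $W_{k,m}$ is equivalent to $W_{k+1/2,\,m\pm1/2}$. These are the classical contiguity relations. Also $W_{k,m}$ is non-Liouvillian, since an algebraic line would equal $v_j$ for all $j$ of one parity.

\section{Asymptotic analysis at a singular point}\label{s4}

\subsection{The Newton polygon}

\begin{lemma}\label{newton}
In each case below there is $X=\const\cdot\xi^p$ such that, with $\delta=X\,d/dX$, the functions $P$ and $P_0$ have the same $\alpha$-leading term for all $\alpha>0$.

\smallskip\noindent
1) The type is 0 and $z_0$ is irregular. Then $P_0=X^2/4$.

\smallskip\noindent
2) The type is I and $z_0$ is a pole of $x$. Then $\delta\log x$ tends to a rational number $b>0$ at $z_0$. Either $z_0$ is a regular singular point, $p=1$ and $P_0=b^2s^2/4$, or
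\begin{equation}\label{P0}
P_0=\tfrac14(X^2+2asX+b^2s^2).
\end{equation}

\noindent
3) The type is II and $z_0$ is a pole of $c$. Then \eqref{P0} holds with $b=0$, $a\neq0$.
\end{lemma}

\begin{proof}
Let $\alpha>0$ and $d(\alpha)>0$. The element $b_{2n+1}$ of Lemma~\ref{moving} has the same leading term as $eP^n$. The leading coefficient of an element of $A$ is a Laurent polynomial in $\zeta$. Since $n$ is arbitrary, $R$ is a Laurent polynomial.

The function $d(\alpha)$ is continuous and piecewise linear for $\alpha\geq0$. Between its finitely many breaks the leading term is a monomial $s^i\xi^j$, and $d=i+j\alpha$. The monomials on the two sides of a break are the extreme terms of $R$. Therefore, as $\alpha$ increases through a break with $d>0$, the integer $j$ increases and $i$ decreases. If the last monomial has $j>0$, then $z_0$ is irregular, and this monomial is $\xi^{2p}$ because $Q$ is independent of $s$.

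1) If there were a break, we should have $i>0$ and $d>0$ for all $\alpha$ below the last break. This contradicts $d(0)\leq0$.

2) The first monomial is $s^2$. If there is no break, we have the first alternative. After a break we have $d>2$, so $i=0$ by Lemma~\ref{formal}. Hence there is only one break, at $\alpha=1/p$, and the leading term there is a combination of $s^2$, $s\xi^p$ and $\xi^{2p}$.

3) The first monomial is $s\xi^l$ with $l>0$. So the last is $\xi^{2p}$, and there is one break, at which $d=2p/(2p-l)$. Lemma~\ref{formal} gives $l\leq p$. If $l<p$, it also says that $\zeta^{l-1}d\zeta/\sqrt{\zeta^l+\const\cdot\zeta^{2p}}$ is exact. This is impossible, because for $0<l<p$ it is a non-zero holomorphic differential on a compact Riemann surface.
\end{proof}

\subsection{Ascending paths}

A path in the $L$-plane, with a continuous branch of $\sqrt{P_0}$, is {\it $\varepsilon$-ascending} if it keeps a distance $\varepsilon$ from the zeros of $P_0$ and
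$$\re(\sqrt{P_0}\,dL)\geq\varepsilon\,|\sqrt{P_0}\,dL| .$$
Our paths depend on $s$, but they consist of a bounded number of explicit arcs, and $\varepsilon$ is independent of $s$. Distances are measured in the $L$-plane, and $r$ denotes a large constant.

\begin{lemma}\label{wkb}
There are finitely many Puiseux series $\xi_i(s)\to\infty$ such that $P/P_0\to1$ as $s,X\to\infty$ at a fixed distance from the points $\xi_i(s)$. Given $\varepsilon$, the following holds for large $r$ and $|s|\geq r$. Let $\gamma$ be an $\varepsilon$-ascending path in $|X|\geq r$ which comes from $z_0$ and ends at a distance at least $\varepsilon$ from the $\xi_i(s)$. Then the line $v$ which is recessive at $z_0$ in the direction of $\gamma$ satisfies
$$v/\sqrt P=1+O\bigl(\sup\nolimits_\gamma|P_0|^{-1/2}\bigr)$$
at the end point. If $\gamma$ is an ascending loop, the monodromy along $\gamma$ has an attracting fixed line, and this line satisfies the same estimate.
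\end{lemma}

\begin{proof}
All leading terms of $P/P_0$ equal $1$. By the theorems of Weierstrass and Puiseux, $P/P_0=U\prod(\xi-\xi_i')/(\xi-\xi_i)$, where $\xi_i'/\xi_i\to1$, and $U$ is holomorphic in $(1/s,1/\xi)$ with $U(0,0)=1$. This proves the first claim. It also shows that $\delta P/P$ is bounded at a fixed distance from the $\xi_i$ and from the zeros of $P_0$.

A $C^1$-small deformation of $\gamma$ with the same end point avoids discs of a small fixed radius around the $\xi_i$. For large $r$ the new path is $\varepsilon/2$-ascending for $\sqrt P$. The function $h=(v-\sqrt P)/(v+\sqrt P)$ satisfies
$$\delta h=-2\sqrt P\,h-\frac{\delta P}{4P}(1-h^2).$$
So along the path the flow points strictly into a disc $|h|\leq\const\cdot\sup_\gamma|P_0|^{-1/2}$. For the recessive line $h$ starts at $0$. For a loop the return map sends the disc into its interior.
\end{proof}

In the types I and II we now define $\tau$ with long truncations of the series $v_\pm$ for $\alpha=0$. Then the matrix of $B$ is that of $\tau\mapsto\tau/w$ up to $O(s^{-N})$, with $N$ as large as we wish, locally uniformly in $z\neq z_0$ near $z_0$. For fixed $z$ we write $v\approx v_+$ if $\tau(v)\to0$ as $s\to\infty$, and $v\approx v_-$ if $\tau(v)\to\infty$.

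\subsection{Minimal solutions}

Let $\Omega_+$ be the set of $s$ at a distance more than $r$ from the negative real axis, and let $\Omega_-=-\Omega_+$. The lines in the next lemma are the minimal solutions of the recurrence, in the sense of Poincar\'e and Pincherle.

\begin{lemma}\label{minimal}
Let the type be I, and let $z_0$ be a pole of $x$.

\smallskip\noindent
1) Near $z_0$ there are $B$-invariant lines $y_\pm$, meromorphic in $s$, such that $y_\pm$ is asymptotic to $v_\pm$ in $\Omega_\pm$.

\smallskip\noindent
2) They are the fixed lines of $T$, with multipliers $\const\cdot e^{\mp2\pi ipbs}$, and their values belong to $\mathcal M$.

\smallskip\noindent
3) There is no open set of $z$ for which $y_+$ has polynomial growth near the negative axis, or $y_-$ near the positive axis.

\smallskip\noindent
4) The point $z_0$ is irregular.
\end{lemma}

\begin{proof}
1) Since $w\to0$, the map $B(s)^{-1}$ contracts the disc $|\tau|\leq1$ for large $s$. On $\Omega_+$ let $y_+$ be the limit of the images of $\tau=0$ under $B(s)^{-1}\cdots B(s+n)^{-1}$. It is holomorphic, $B$-invariant and asymptotic to $v_+$, and $B$ continues it to all $s$. The defect $\Delta=\delta y_++y_+^2-P$ satisfies $\sigma\Delta=B'(y_+)\Delta$, and $|B'(y_+)|\to\infty$. By Cauchy's estimate $\Delta$ has polynomial growth, so $\Delta=0$. We construct $y_-$ in the same way from $\tau=\infty$ and $B(s-1)\cdots B(s-n)$.

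2) The lines $y_\pm$ are single-valued in $z$. The multiplier $\exp(-2\oint y_\pm\,dL)$ is periodic, and it equals $\exp(\mp2\pi ipbs+O(1))$ in $\Omega_\pm$. Liouville's theorem gives the formula. So $T$ is not the identity, and $y_\pm$ are algebraic over $\mathcal M$.

3) Otherwise $y_+(z,s)$, say, is rational in $s$ for uncountably many $z$, with Laurent series $v_+$. By the Hankel determinant criterion $v_+\in F(s)$, which is excluded.

4) Suppose $P_0=b^2s^2/4$. Near the negative axis, the Frobenius solution which is recessive at $z_0$ gives a fixed line $v$ of $T$. Lemma~\ref{wkb} on a ray gives $v\approx v_+$. Hence $v=y_+$, which contradicts 3).
\end{proof}

\subsection{The recessive lines}

Now the type is I or II, and $z_0$ is a pole of $x$ or $c$. Thus \eqref{P0} holds.

\begin{lemma}\label{a}
We have $2\kappa=as+\const$. In particular $a\in\Q$.
\end{lemma}

\begin{proof}
Take a large $H$ such that the circle $|X|=H|s|$ stays away from the $\xi_i$. On $|X|\geq H|s|/2$ take the branch $2\sqrt{P_0}=X+as+O(s^2/X)$. A point of the circle with $|\arg X-\pi j|\leq\pi$ can be reached from the ray $j$, within this region, by a path on which $\re X$ is strictly monotone. Lemma~\ref{wkb} gives $v_j=(-1)^{j+1}\sqrt{P_0}\,(1+o(1))$ at such a point. By \eqref{stokes}, $\psi_{j+1}/\psi_{j-1}\to1$ where the circle meets the ray $j$.

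Follow the quotient $\psi_{\rm odd}/\psi_{\rm even}$ around the circle, replacing $\psi_{j-1}$ by $\psi_{j+1}$ at the ray $j$. We find
$$e^{4\pi ip\kappa}=\exp\Bigl(\oint2\sqrt{P_0}\,dL+o(s)\Bigr)=\exp(2\pi ipas+o(s)).$$
Comparing absolute values on all rays of the $s$-plane proves the lemma.
\end{proof}

Replacing $X$ by $-X$ if necessary, we assume $a\geq0$. In type II we regard $v_\pm$ as functions of $\log s$, labelled so that $v_\pm$ is close to $\pm\sqrt{aX/2}\,\sqrt s$. They are exchanged when $\arg s$ changes by $2\pi$. Put
$$\Sigma_j=\{\,|\arg s+\pi j|\leq3\pi/4\,\}.$$

\begin{lemma}\label{values}
Fix $z$ in the universal cover of $|X|\geq r$.

\smallskip\noindent
1) In type I, $v_j\approx v_-$ near the positive axis for even $j$, and $v_j\approx v_+$ near the negative axis for odd $j$. If $a<b$, both statements hold for all $j$.

\smallskip\noindent
2) In type II, $v_j\approx v_-$ in $\Sigma_j$, provided that $|\arg X(z)-\pi j|\leq7\pi/4$.
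\end{lemma}

\begin{proof}
1) In the stated cases $P_0>0$ on the ray $j$ for real $s$. So the ray, travelled inwards, is ascending, and it remains so for $s$ in a thin sector. Follow it to a fixed distant point. Then join this point to $z$ by a nearly horizontal segment in the $L$-plane, on which $P_0$ is close to $b^2s^2/4$.

2) On the ray $j$ we have $|\arg(1+2as/X)|\leq3\pi/4$, so the ray is ascending for the branch $-\frac12|X|\sqrt{1+2as/X}$. For bounded $X$ this branch is asymptotic to $-\sqrt{aX/2}\,\sqrt s$. Follow the ray to a fixed distant point, and join this point to $z$ by a segment in the $\sqrt X$-plane. The segment has nearly the direction of the ray, and on it $|X|$ exceeds a fixed multiple of $|X(z)|$.
\end{proof}

\section{Classification of contiguous equations}\label{s5}

\begin{theorem}\label{main}
Let \eqref{E} be contiguous and non-Liouvillian, with at least one irregular singular point. Then it is equivalent over $F(s)$ to one of the following.

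\smallskip\noindent
1) An equation which is independent of $s$.

\smallskip\noindent
2) The pull-back $f^*W_{k,m}$ or $f^*DW_m$ by a non-constant function $f\in F$, where $k,m\in\Q s+\C$.
\end{theorem}

Conversely, by Section~\ref{s3}, the non-Liouvillian equations in 2) are equivalent to their shifts by a suitable positive integer. The proof of the theorem occupies this section.

\subsection{The types 0 and F}

\begin{proposition}
An equation of type 0 is equivalent to an equation independent of $s$.
\end{proposition}

\begin{proof}
As $s\to\infty$, $P$ converges to some $P_\infty\in F$, locally uniformly outside a finite set. So the monodromy along fixed loops converges. At an irregular point $P_0=X^2/4$. By Lemma~\ref{wkb}, any limit of $v_j$ is a line of the limit equation whose ratio to $-|X|/2$ stays close to $1$ on the ray $j$. It is therefore the recessive line.

Hence the tuple $\rho(s)$ which defines the monodromy data converges to a tuple $\rho(\infty)$. For generic $s$ the tuples $\rho(s+n)$ lie in one closed conjugacy class, which must contain $\rho(\infty)$. So the equations for all generic $s$ are equivalent to each other. Thus \eqref{E} is equivalent over $\overline{F(s)}$, and hence over the original field $F(s)$, to one of its specializations.
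\end{proof}

\begin{proposition}\label{fuchs}
An equation of type F has no irregular singular point.
\end{proposition}

\begin{proof}
We use the algebraic Mellin transform \cite{LS}. Putting $\sigma=\omega$ and $s=-\omega\,\partial_\omega$ identifies $\mathcal D=F[s]\langle\sigma^{\pm1}\rangle$ with the ring of differential operators on $\mathbb G_m$ over $F$. Cyclic submodules of $M$ have finite length, so $M$ contains a simple $\mathcal D$-module $\mathcal N$. By Lemma~\ref{irr}, $\mathcal N$ spans $M$ over $F(s)$, and any two non-zero submodules meet, even over $\overline F$. So $\mathcal N$ is absolutely simple. The map $\mathcal N\to M/\mathcal N$ induced by $\delta$ is $\mathcal D$-linear. Its source is simple and torsion-free over $F[s]$, and its target is torsion. Hence $\delta\mathcal N\subset\mathcal N$.

In a suitable basis of $M$ the matrix of $\sigma$ is $\mathrm{diag}(x,1,x^{-1})+O(1/s)$. The vector $(1,1,1)$ is therefore killed by an operator $\sum_{i\leq n}\chi_i(\omega)s^i$ with $\deg\chi_i\leq3$ and $\chi_n=(\omega-x)(\omega-1)(\omega-x^{-1})$. This operator is Fuchsian, and $\mathcal N$ lies in the module generated by this vector. So $\mathcal N$ is regular in $\omega$. It is not supported at a point, since $M$ has rank three.

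Thus $\mathcal N$ is the minimal extension in $\omega$ of a flat connection on a Zariski open subset of $\mathcal C\times\mathbb G_m$. Let $\mathcal N'$ be the regular connection with the same monodromy \cite{De}. The two are isomorphic on a general fibre over $\mathcal C$. By Schur's lemma they differ by a connection $\mathcal L$ of rank one on an open set $U\subset\mathcal C$. After shrinking $U$, the module $\mathcal N\otimes\mathcal L^{-1}$ is regular holonomic on $U\times\mathbb G_m$.

For generic $s_0$ the specialization $M_{s_0}$ is $\mathcal N/(s-s_0)\mathcal N$. This is a direct image on $U$ of $\mathcal N$ twisted by a complex power of $\omega$. Direct images preserve regularity \cite[Theorem~6.1.5]{HTT}. Hence $M_{s_0}\otimes\mathcal L^{-1}$ is regular. So is its determinant $\mathcal L^{-3}$, and so is $M_{s_0}$.
\end{proof}

\subsection{Symmetry of the Stokes data}

From now on the type is I or II, the point $z_0$ is a pole of $x$ or $c$, and $a\geq0$.

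\begin{proposition}\label{sym}
For all $j$ we have $C_{j+2}=C_j\not\equiv0$.
\end{proposition}

\begin{proof}[Proof for type II]
Take $z$ on the ray $j$. For $\arg s$ near $-\pi(j-1)$, Lemma~\ref{values} gives $v_{j-1}\approx v_-$ and $v_{j+1}\approx v_+$. So $S_j\neq0$ near the positive axis for odd $j$, and near the negative axis for even $j$. Hence $S_{j+2}/S_j$ is a unit, and so is $C_{j+2}/C_j$.

Now take $\arg X(z)=-\arg s=\pi(j+\frac12)$. Then $v_j,v_{j+1}\approx v_-$ and $v_{j-1},v_{j+2}\approx v_+$. Thus $C_j\to1$ on this ray of the $s$-plane. The ray is the same for $j+2$, so the unit $C_{j+2}/C_j$ is $1$.
\end{proof}

\begin{proof}[Proof for type I]
No $v_j$ is identically equal to $y_+$ or $y_-$. Indeed, for even $j$ we have $v_j\approx v_-$ near the positive axis. This excludes $y_+$ by Lemma~\ref{minimal}~1), and $y_-$ by Lemma~\ref{minimal}~3). For odd $j$ we use the negative axis. Put $Z_j=(v_j-y_+)/(v_j-y_-)$, and for even $j$ put
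$$D_j^\pm=\frac{(y_+-v_j)(y_--v_{j\pm1})}{(y_+-y_-)(v_j-v_{j\pm1})}=\frac{Z_j}{Z_j-Z_{j\pm1}} .$$
Let $\langle\ ,\ \rangle$ be the Wronskian, and let $Y_\pm$ be solutions spanning $y_\pm$. Since $\langle\psi_j,\psi_{j\pm1}\rangle$ is the same for all even $j$,
$$\frac{D_{j+2}^\pm}{D_j^\pm}=
\frac{\langle Y_+,\psi_{j+2}\rangle}{\langle Y_+,\psi_j\rangle}\cdot
\frac{\langle Y_-,\psi_{j+2\pm1}\rangle}{\langle Y_-,\psi_{j\pm1}\rangle}.$$
By \eqref{stokes} both factors are cross-ratios. By Lemma~\ref{values} the first has no zeros or poles near the positive axis, and the second has none near the negative axis. So $D_{j+2}^\pm/D_j^\pm$ is a unit.

We claim that $D_j^\pm\to1$ as $s\to\pm i\infty$. We evaluate it at the point $X=\eta s$ with $\arg X=\pi(j\pm\frac12)$. Here $\eta>0$ is small, and the circle $|X|=\eta|s|$ stays away from the $\xi_i$. On the horizontal line of the $X$-plane through this point we have $\re(s/X)>0$. So $1+2as/X+b^2s^2/X^2$ avoids $(-\infty,0]$ there, and we take its principal square root in
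$$\sqrt{P_0}\,dL=\tfrac12\sqrt{1+2as/X+b^2s^2/X^2}\;dX .$$
The half-line coming from the direction of the ray $j$ is ascending for $-\sqrt{P_0}$. The other half-line, coming from the ray $j\pm1$, is ascending for $\sqrt{P_0}$. At our point, therefore, $v_j/\sqrt{P_0}\to-1$ and $v_{j\pm1}/\sqrt{P_0}\to1$. This branch of $\sqrt{P_0}$ is $\frac12bs(1+O(\eta))$.

For imaginary $s$, the circle $|X|=\eta|s|$ is ascending for $\sqrt{P_0}$ in one orientation and for $-\sqrt{P_0}$ in the other. The same is true of a fixed large circle, on which Lemma~\ref{wkb} identifies the two attracting lines with $y_+$ and $y_-$. The two circles have the same monodromy by Lemma~\ref{moving}. So $y_\pm/\sqrt{P_0}\to\pm1$ at our point, and the claim follows.

Hence $D_{j+2}^\pm=D_j^\pm$. Thus the two ratios $Z_{j\pm1}/Z_j$ are independent of the even index $j$. It follows that $Z_{j+2}/Z_j$ is the same for all $j$, and so $C_{j+2}=C_j$. This common ratio is not identically $1$, for otherwise $T$ would fix three lines. Hence $C_j\not\equiv0$.
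\end{proof}

\subsection{Comparison with $W_{k,m}$}

\begin{lemma}
There are $k=-as/2+\const$ and $m=bs/2+\const$ such that $W_{k,m}$ has the same cross-ratios $C_j$ as \eqref{E} at $z_0$.
\end{lemma}

\begin{proof}
On a small disc of the $s$-plane, solve \eqref{CW} for holomorphic $k$ and $m$. By \eqref{prod}, $k+\kappa$ is constant, and Lemma~\ref{a} gives the form of $k$. The two sequences of recessive lines are projectively equivalent, so $T$ is conjugate to the $p$-th power of the monodromy of $W_{k,m}$. Thus the multipliers of $T$ are $e^{\pm4\pi ipm}$.

In type I, Lemma~\ref{minimal} gives $m=bs/2+\const$, after a change of the sign of $m$. In type II we have $P=O(s)$ on a fixed circle. So the trace of $\Ad T$ is a periodic entire function of order at most $1/2$. It is constant, and so is $m$. The identities \eqref{CW} now hold for all $s$ by analytic continuation.
\end{proof}

Replace $B$ by an iterate and rescale $s$, so that $a$ and $b$ become even integers. This does not affect what has been proved. Then $W=W_{k,m}$ is contiguous and non-Liouvillian, and we mark its data by a superscript $W$. By Proposition~\ref{fuchs} it has the same type as \eqref{E}. In type I we have $x^W=\const\cdot X^b$, because a pole of $x^W$ is irregular. So Section~\ref{s4} applies to $W$ at infinity, with the same $P_0$.

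Fix $z$ near $z_0$ and a large value $X'$ of the variable of $W$, both on the universal covers. Let $G=G(z,X',s)$ be the M\"obius transformation which maps $v_j^W(X',s)$ to $v_j(z,s)$ for all $j$. It is meromorphic in $s$, the entries of $\Ad G$ lie in $\mathcal M$, and
\begin{equation}\label{G}
(\sigma G)\,B^W=B\,G .
\end{equation}
In type I it maps $y_\pm^W$ to $y_\pm$, by Lemma~\ref{minimal}~2).

\begin{lemma}\label{nondeg}
For large $|s|$, $G$ is holomorphic with values in $\PGL(\C)$. Hence $\Ad G^{\pm1}=O(\exp|s|^N)$.
\end{lemma}

\begin{proof}
It suffices to find, for each large $s$, three lines which are distinct for both equations. For large $|\im s|$ we have $C_0\neq0$ by \eqref{CW}, and we take $v_0,v_1,v_2$. Near the positive axis there are three cases.

If $a<b$, the lines $y_+,v_0,v_1$ are distinct by Lemma~\ref{values}.

Let $a=b$. The cross-ratio $\langle Y_+,\psi_2\rangle/\langle Y_+,\psi_0\rangle$ of the lines $y_+,v_0,v_1,v_2$ is the same for both equations. For $W$ we have $TY_+=e^{2\pi im}Y_+$, so it equals $-e^{2\pi i(k+m)}$. This is constant, and it differs from $1$ because $C_0\not\equiv0$. Hence $v_0\neq v_2$.

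Let $a>b$, and put $\eta=X/s$. For large $H$ consider the path in the $\eta$-plane with vertices $+\infty+iH$, $-a+iH$, $-a-iH$, $+\infty-iH$. It leads from the direction of the ray $0$ to that of the ray $2$. On its vertical side $\eta=-a+iy$ we have
$$\sqrt{P_0}\,dL=\frac s2\sqrt{y^2+a^2-b^2}\ \frac{dy}{-a+iy},$$
which has positive real part for $s>0$ and $dy<0$. The same branch is close to $-dX/2$ on the upper side and to $dX/2$ on the lower side. So the path is ascending, also for $s$ in a thin sector. Applying Lemma~\ref{wkb} from both ends gives $v_0/v_2\to-1$ at a general point of the path. Again $v_0\neq v_2$.

The negative axis is treated in the same way after the substitution $(s,X)\mapsto(-s,-X)$, which preserves $P_0$, shifts $j$ by one and exchanges $y_\pm$.
\end{proof}

\begin{lemma}\label{rational}
There is a non-constant algebraic function $f$ on $\mathcal C$ such that $G(z,f(z),s)$ is rational in $s$ for all $z$ in an open set.
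\end{lemma}

\begin{proof}
We must show that $\Ad G$ has polynomial growth. We write $G$ in the coordinates $\tau^W$ and $\tau$, and use two remarks.

First, suppose that $G$ maps two points near $0$ and $\infty$ to points near $0$ and $\infty$. Then $G$ is a dilation composed on both sides with maps near the identity. Its derivative at any point near $0$ with image near $0$ is asymptotic to the factor of the dilation. At $\infty$, in the inverted coordinates, we get the inverse factor.

Second, let $g$ be such a derivative, on a simply connected domain which is stable under $s\mapsto s+1$ and contains a right half-plane. By Lemma~\ref{nondeg}, $\log g$ is holomorphic and its real part has polynomial growth. So $\log g$ is determined up to a constant by $(\sigma-1)\log g$, since a periodic entire function whose real part has polynomial growth is constant. On the domains used below, a term $O(s^{-3/2})$ in $(\sigma-1)\log g$ contributes $O(1)$ to $\log g$. The same holds with $s\mapsto s-1$ and a left half-plane.

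\smallskip
{\it Type I.} On $\Omega_+$ let $g_+$ be the derivative of $G$ at $y_+^W$. On $\Omega_-$ let $g_-$ be the derivative at $y_-^W$ in the inverted coordinates. By \eqref{G}, $\sigma g_\pm/g_\pm=(w^W/w)^{\pm1}(1+O(s^{-2}))$. With $\mu'=\mu-\mu^W$, summation gives
\begin{align*}
\log g_+&=\mu'(s\log s-s)+\nu s+O(\log s),\\
\log g_-&=-\mu'(s\log(-s)-s)+\nu's+O(\log s).
\end{align*}
Here $\nu$ is a logarithm of $x^W(X')/x(z)$. It is continuous in $(z,X')$, because all estimates are locally uniform. The first remark gives $g_+g_-\to1$ for $|\im s|>r$. Hence $\pm\pi i\mu'+\nu+\nu'=0$ for both signs, so that $\mu'=0$ and $\nu'=-\nu$.

The equation $\nu=0$ defines $X'=f(z)=\const\cdot x(z)^{1/b}$, which is large when $z$ is near $z_0$. For this value $g_\pm$ and $g_\pm^{-1}$ have polynomial growth. Apply the first remark to the pair $(y_+,y_-)$ for $|\im s|>r$, to $(y_+,v_0)$ near the positive axis, and to $(v_1,y_-)$ near the negative axis. It shows that $\Ad G$ has polynomial growth.

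\smallskip
{\it Type II.} Take $\arg X(z)$ near $\pi/2$. We have $c^W=\sqrt{2aX'}+\const$ and $c=\sqrt{2aX}\,(1+o(1))$. So the equation $c^W(X')=c(z)$ defines an algebraic function $X'=f(z)$ with $X'/X(z)$ near $1$, and then $w^W/w=\pm1+O(s^{-3/2})$.

For $j=0,1$ let $g_j$ be the derivative of $G$ at $v_j^W$ in the inverted coordinates, for $s\in\Sigma_j$. By \eqref{G} and the second remark, $\log g_j=\nu_js+O(1)$ with constants $\nu_j$. We now use Lemma~\ref{values} for both equations. For $s\to-i\infty$ we have $v_0,v_1\approx v_-$ and $v_2\approx v_+$. Hence $g_0/g_1\to1$ and $\nu_0=\nu_1$. For $s\to i\infty$ the values of $\arg s$ in $\Sigma_0$ and $\Sigma_1$ differ by $2\pi$, so $v_0$ and $v_1$ are near opposite formal lines. Hence $g_0g_1\to1$ and $\nu_0=-\nu_1$.

Thus $g_0^{\pm1}$ and $g_1^{\pm1}$ are bounded. The first remark, applied to $(v_2,v_0)$ in the right half-plane and to $(v_{-1},v_1)$ in the left half-plane, finishes the proof.
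\end{proof}

\subsection{End of the proof of Theorem~\ref{main}}

The transformation $G(z,f(z),s)$ maps three distinct lines of $f^*W$ to lines of \eqref{E}. So it maps all lines to lines. By Lemma~\ref{rational} and the Hankel criterion, its entries are rational in $s$ with coefficients meromorphic in $z$. Equation \eqref{G} is a linear difference equation for $\Ad G$ over $\overline F(s)$. The space of its rational solutions commutes with extensions of the field of constants $\overline F$, and has dimension one by Lemma~\ref{irr} and Schur's lemma. Since $\det\Ad G=1$, we get $G\in\PGL(\overline F(s))$.

We now return to the original field $F$. If $f'$ is a conjugate of $f$ over $F$, then $f'^*W$ is equivalent to $f^*W$. By \eqref{B} the leading terms in $s$ agree. So $d\log f'=\pm d\log f$ in type I, and $d\sqrt{f'}=\pm d\sqrt f$ in type II. The exponential factors also agree. So $f$ and $f'$ have the same poles, and at each pole one of $f'\pm f$ is bounded. These conditions force $f'=\pm f$.

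If $-f$ is not a conjugate of $f$, then $f\in F$. Otherwise $f^2\in F$, and $f^*W_{k,m}$ is equivalent to $f^*W_{-k,m}$. Comparing cross-ratios at a pole of $f$ gives $C_0=C_1$, so $2k\in\Z$. Then $W_{k,m}$ is equivalent to $W_{0,m+k}$, and \eqref{E} is equivalent to the pull-back of $DW_{(m+k)/2}$ by $f^2/16$. In both cases the equivalence is unique, and is therefore defined over $F(s)$. \qed

\section{Equations with solvable monodromy}\label{s6}

\subsection{The general case}

Consider a family of equations \eqref{E} on $\mathcal C$ which depends algebraically on a point of an irreducible curve $\Gamma$. We assume that
\begin{itemize}
\item the non-apparent singular points and their exponential factors are fixed,
\item the generic member is non-Liouvillian,
\item some exponent is not constant.
\end{itemize}
Here an exponent is the difference of the local exponents at a regular singular point, or the number $2p\kappa$ at an irregular one. We say that the family has {\it solvable monodromy} if its monodromy data lie on an algebraic curve. This means that they are algebraic functions of $e^{2\pi i\theta}$, for a non-constant exponent $\theta$.

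\begin{theorem}\label{solv}
If there is an irregular singular point, the following are equivalent.

\smallskip\noindent
1) The family has solvable monodromy.

\smallskip\noindent
2) For some non-constant algebraic function $s$ on $\Gamma$, the family is equivalent over $F\cdot\overline{\C(s)}$ to its shift by $s\mapsto s+1$.

\smallskip\noindent
3) For some such $s$ the family is equivalent to $f^*W_{k,m}$ or $f^*DW_m$, with a fixed $f\in F$ and $k,m\in\Q s+\C$.
\end{theorem}

\begin{proof}
1)$\Rightarrow$2). Take a non-constant exponent as $s$, and choose a branch of $\Gamma$ over a half-plane $\im s>r$. The invariants of the monodromy data are algebraic in $e^{2\pi is}$. So they are Puiseux series in $e^{2\pi is}$, and have an integral period $N$. Since the conjugacy classes are closed, the equations for $s$ and $s+N$ are equivalent for generic $s$. Now rescale $s$.

2)$\Rightarrow$3). We first descend the equation to $F(s)$. The elements of the absolute Galois group of $\C(s)$ which preserve its equivalence class form an open subgroup, normalized by $\sigma$. The fixed field is a finite extension of $\C(s)$ whose set of finite branch points is invariant under the shift. This set is therefore empty, and the fixed field is $\C(s)$.

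Since equivalences are unique, they form a descent datum. So the projective line, with its Riccati equation, descends to a conic over $F(s)$ which is isomorphic to its shift. The primes of $F[s]$ at which its Brauer class has a non-zero residue form a finite set invariant under $\sigma$, so there are none. By the theorems of Faddeev and Tsen \cite[Chapter~6]{GS}, the conic is split. Hence the family is equivalent to a contiguous equation over $F(s)$, and Theorem~\ref{main} applies. Its first alternative is excluded because an exponent varies.

3)$\Rightarrow$1). The monodromy data of the pull-back are algebraic functions of the cross-ratios \eqref{CW} of $W_{k,m}$ or $W_{0,2m}$. These are algebraic in $e^{2\pi is}$.
\end{proof}

Condition 2) holds for every solution of an additive discrete Painlev\'e or Garnier system which is algebraic in the discrete variable, provided that the system is generated by a Schlesinger transformation of a second order equation. So Theorem~\ref{solv} describes all such solutions in the irregular non-Liouvillian case, for every direction of translation.

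\subsection{The Painlev\'e equations from the first to the fifth}

As in \cite{OO}, the singularity type lists the Poincar\'e ranks of the singular points on $\mathbb P^1$. Apparent singular points are not counted. The types attached to P1--P5 are
$$(5/2),\ (3),\ (0)(3/2),\ (0)(2),\ (1)^2,\ (1)(1/2),\ (1/2)^2,\ (0)^2(1),\ (0)^2(1/2).$$
To fix the exponential factors is to fix the time $t$.

\begin{theorem}\label{pain}
Up to equivalence and a M\"obius change of $z$, the families of these types with solvable monodromy are the following. In the third row $(k,m)$ moves on a line of rational slope.
\begin{center}
\begin{tabular}{c|c|c|l}
type & equation & $f/\const$ & solution in \cite{OO}\\ \hline
$(3)$ & $W_{k,1/3}$ & $z^3$ & P2-sym, $t=0$\\
$(0)(3/2)$ & $DW_m$ & $z^3$ & P34-sym, $t=0$\\
$(0)(2)$ & $W_{k,m}$ & $z^2$ & P4-sym, $t=0$\\
$(1)^2$ & $W_{k,1/4}$ & $(z-1)^2/z$ & $D_6$-alg\\
$(0)^2(1)$ & $DW_m$ & $z/(z-1)^2$ & P5-rat
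\end{tabular}
\end{center}
\end{theorem}

\begin{proof}
By Theorem~\ref{solv} we have to list the possible $f$. A pole of order $n$ gives rank $n$ for $W_{k,m}$ and rank $n/2$ for $DW_m$. A zero of order $n$ gives a regular singular point. This point is apparent exactly when $m$ is constant, $2m\notin\Z$ and $2mn\in\Z$. (For $2m\in\Z$ a non-Liouvillian $W_{k,m}$ has a logarithm at $0$.) So a simple zero is never apparent. For $DW_m$ no zero is apparent, since $m$ must vary.

A half-integral rank requires $DW_m$. This excludes $(5/2)$, $(1)(1/2)$ and $(1/2)^2$, since $f$ has a zero. It excludes $(0)^2(1/2)$, where $\deg f=1$. For $(0)(3/2)$ it gives a cubic polynomial with one zero.

The types $(3)$ and $(1)^2$ require $W_{k,m}$, and all zeros must be multiple. So there is one zero, of order $3$ or $2$. By contiguity and $m\mapsto-m$ we may take $m=1/3$ or $m=1/4$.

For $(0)(2)$ we find $W_{k,m}$ with $z^2$, or $DW_m$ with $z^4$, which is a special case of the former. For $(0)^2(1)$ we need two zeros, so the equation is $DW_m$ and $f$ has degree two with a double pole.
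\end{proof}

\subsection{The sixth equation}

The corresponding statement for the type $(0)^4$ of P6 is false. Fix an irrational $\beta$, and take the Gauss equation with exponents $s,1/2,\beta$ at $0,1,\infty$. Pull it back by
$$f=\frac{z(z+8)^3}{64(z-1)^3},\qquad f-1=\frac{(z^2-20z-8)^2}{64(z-1)^3}.$$
We get a family of type $(0)^4$ with solvable monodromy and exponents $s,3s,3\beta,\beta$.

Okamoto's B\"acklund transformation is algebraic, and it preserves the trace coordinates of the monodromy \cite{IIS}. It subtracts half the sum of the exponents from each of them, modulo $\frac12\Z$. So it produces an algebraic family whose monodromy data are algebraic in $e^{2\pi is}$, with exponents
$$-s-2\beta,\quad s-2\beta,\quad -2s+\beta,\quad -2s-\beta \pmod{\tfrac12\Z}.$$
No exponent and no signed sum of the four is rational, so this family is non-Liouvillian. The proof of 1)$\Rightarrow$2) above shows that it has a contiguity relation. If it were equivalent to a pull-back of a Gauss equation, two of its singular points would lie over the same point. Their exponents would then be proportional over $\Q$ modulo $\Q$, which is not the case.

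\subsection{Summary}

The discrete form of R.~Fuchs' problem has an affirmative answer for all non-Liouvillian equations of second order with an irregular singular point. For P1--P5, the three symmetric solutions and the two algebraic solutions of Theorem~\ref{pain} give the only non-Liouvillian families with a varying exponent and solvable monodromy. For Fuchsian equations the answer is negative. We have not classified the contiguous Fuchsian equations, and we do not know whether those of the type of P6 are pull-backs up to B\"acklund transformations.

\end{document}
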